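% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\document
\magnification=1200
\NoBlackBoxes
\nologo

\centerline{\bf QUANTUM THETA FUNCTIONS}

\medskip

\centerline{\bf AND TENSOR PRODUCTS OF REPRESENTATIONS}

\bigskip

{\bf Abstract.} Manin's quantization of abelian varieties rests on
the following theorem: two theta multipliers on a quantum torus whose
periods match can be composed, and this composition is compatible with
products of theta functions and, in the unitary case, with ampleness.
The original proof calculates the composition in coordinates and tests it
against a list of conditions characterizing multipliers.
We show that it is a quotient of the tensor product of two representations,
which makes these tests unnecessary. Its structure form is then read off
from the image of the constant function $1$. The proof is self--contained.

\bigskip

\centerline{\bf 0. Introduction and summary}

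\medskip

{\bf 0.1. Products of classical thetas.} A theta function on an algebraic
torus is a Laurent series fixed by a group of operators
$$
L_b:\ \Phi\mapsto u_b\,x_b^*(\Phi ),\quad b\in B,
\eqno(0.1)
$$
where $u_b$ is a monomial and $x_b^*$ is the shift by a period $x_b$.
When two thetas have the same periods, their functional equations
can be multiplied, and so their product is a theta. This gives the
graded coordinate ring of an abelian variety.

\medskip

{\bf 0.2. Products of quantum thetas.} Yu.~Manin introduced theta
functions on quantum tori in [Ma1], and a partial multiplication for them
in [Ma2] and [Ma3]. On a quantum torus, moving $u_b$ to the
other side of (0.1) changes the shift. Hence a {\it multiplier}
$b\mapsto L_b$ has both left and right periods.

\smallskip

The main theorem of [Ma3], Theorem 3.1.1, concerns multipliers
$L',L''$ such that the left periods of $L'$ are the right periods of $L''$.
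It says that their pointwise composition $L$ is a multiplier and gives
its structure form. It says further that $L$ fixes the products of thetas
for $L'$ and $L''$, and that on a unitary torus $L$ inherits ampleness.
This is what turns the graded ring into a linear category.
It is Theorem 2.1.1 below.

\medskip

{\bf 0.3. The argument.} The proof in [Ma3] goes through the
conversion formulas (1.3)--(1.5) of that paper, its
coordinate formula (1.10) for the composition, and its
Lemma 2.2 describing multipliers in coordinates. Two separate calculations
then verify the quantum Riemann symmetry condition and a cocycle equation.

\smallskip

We need neither these formulas nor the two verifications.
Directly from its definition, the composition satisfies
$$
L_b(\Phi\Psi )=L'_b(\Phi )\,L''_b(\Psi ).
\eqno(0.2)
$$
Thus the surjective map $\Phi\otimes\Psi\mapsto\Phi\Psi$ intertwines
$L'_b\otimes L''_b$ with $L_b$. A quotient of a representation
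is a representation, so $L$ is a multiplier. Putting $\Phi =\Psi =1$ gives
its structure form, and Riemann symmetry comes out as a consequence.
Taking for $\Phi ,\Psi$ the terms of two thetas gives the invariance
of their product.

\smallskip

In \S 1 we give the definitions and the one estimate that is needed.
The theorem is proved in 2.1, and 2.2 contains complements.
For completeness, \S 3 derives in the same notation the other two
theorems of [Ma3]; nothing in \S 2 depends on it.

\medskip

{\bf 0.4. Earlier work.} The identity (0.2) is Manin's
([Ma3], Proposition 1.3.1). He uses it for the invariance of products
and, by iteration, for the associativity of composition. What is added here
is that it also yields the multiplier property and the structure form,
which account for nearly all of his proof. The estimate in 1.4
is the classical one, as in [Ma3], 2.4, and the positivity argument for
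ampleness is also his.

\smallskip

The formal mechanism is familiar in other settings: it appears as the
interchange law in the groupoid of a crossed module [BrSp], and as the chain
rule for cocycles relating group actions on an algebra [Co].
A.~Schwarz suggested in [Sch] that the partial multiplication
should correspond to the tensor product of bimodules, and
M.~Vlasenko [Vl] used Morita bimodules to construct a different product
of quantum thetas. Our tensor product is a more elementary one, that of
representations of $B$. Quantum thetas were studied further in [Ma4]
and [LuMa], but the only earlier proof of the composition theorem
known to me is the one in [Ma3].

\bigskip

\centerline{\bf \S 1. Multipliers on a quantum torus}

\medskip

{\bf 1.1. Functions.} Fix a field $K$, a free abelian group $H$
of finite rank, and a bimultiplicative map
$\alpha :\,H\times H\to K^*$ with $\alpha (g,h)\,\alpha (h,g)=1$.
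Let $Al$ be the $K$--algebra with basis $e(h)$, $h\in H$, and product
$$
e(g)\,e(h)=\alpha (g,h)\,e(g+h).
\eqno(1.1)
$$
The {\it monomials} $c\,e(h)$, $c\in K^*$, form a group.
{\it Formal functions} are the elements of the
$Al$--bimodule $Af=\prod_h Ke(h)$.
We write $\theta_h\in Ke(h)$ for the term of degree $h$ of $\theta\in Af$.

\smallskip

We say that {\it the product $\theta =\theta'\theta''$ exists} if each of the
sums
$$
\theta_h=\sum_{g+k=h}\theta'_g\,\theta''_k\ \in\ Ke(h)
\eqno(1.2)
$$
has finitely many non--zero terms or, for a normed field $K$,
converges unconditionally.
For normed $K$ we put $|c\,e(h)|=|c|$ and choose a Euclidean norm
on $H\otimes\bold{R}$. Then $\theta$ is {\it analytic}
if $|\theta_h|$ decreases faster than every power of $\|h\|$, and
$\alpha$ is {\it unitary} if $|\alpha |\equiv 1$.

\medskip

{\bf 1.2. The Heisenberg group.} Put $T=\roman{Hom}\,(H,K^*)$ and
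denote the value of $x\in T$ at $h$ by $h(x)$. The {\it shift}
$x^*:\,e(h)\mapsto h(x)\,e(h)$ is an algebra automorphism of $Al$.
The Heisenberg group $\Cal{G}$ consists of the operators
$\Phi\mapsto v\,x^*(\Phi )\,w$, where $v,w$ are monomials and $x\in T$.
They act on $Af$ term by term, and so are determined by their action on $Al$.

\smallskip

Conjugation by a monomial is a shift, because
$e(h)e(g)e(h)^{-1}=\alpha (h,g)^2e(g)$. Therefore every $G\in\Cal{G}$
can be written as
$$
G(\Phi )=G(1)\,x^*(\Phi )=y^*(\Phi )\,G(1)
\eqno(1.3)
$$
with unique $x,y\in T$. These are the {\it left} and the {\it right period}
of $G$, denoted $x_l$ and $x_r$ in [Ma3].

\medskip

{\bf 1.3. Multipliers and thetas.} A {\it multiplier} is a homomorphism
$L:\,b\mapsto L_b$ from an abelian group $B$ to $\Cal{G}$.
Write $L_b(1)=c_b\,e(h_b)$, and let $x_b,y_b$ be the left and right periods
of $L_b$. (In [Ma3], $c_b$ and $h_b$ are called $c_{l,b}$
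and $h_{l,b}=h^-_b$.) The {\it structure form} of $L$ is
$$
\langle a,b\rangle :=h_b(x_a)\,\alpha (h_a,h_b).
\eqno(1.4)
$$
By (1.3) and (1.1), we have
$L_aL_b(\Phi )=c_ac_b\,\langle a,b\rangle\,e(h_a+h_b)\,(x_ax_b)^*(\Phi )$.
Since this equals $L_{a+b}(\Phi )$, the maps $b\mapsto h_b$ and
$b\mapsto x_b$ are homomorphisms, and
$$
\langle a,b\rangle =\frac{c_{a+b}}{c_a\,c_b}.
\eqno(1.5)
$$
In particular, the structure form is bimultiplicative and symmetric.

\smallskip

The space of {\it theta functions} $\Gamma (L)$ consists of all
$\theta\in Af$ fixed by $L(B)$. As $L_b$ raises degrees by $h_b$,
this condition reads
$$
L_b(\theta_g)=\theta_{g+h_b}\quad\text{for all } b\in B,\ g\in H.
\eqno(1.6)
$$

\medskip

{\bf 1.4. Ample multipliers.} Let $K$ be normed. The multiplier $L$ is
{\it ample} if $b\mapsto h_b$ embeds $B$ into $H$ with finite index
and the quadratic form $Q(b):=\log |\langle b,b\rangle |$
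is negative definite on $B\otimes\bold{R}$.

\smallskip

\proclaim{\quad 1.4.1. Lemma} If $L$ is ample and $\theta\in\Gamma (L)$,
then $|\theta_h|\le C\exp (-\delta\|h\|^2)$ for some $C,\delta >0$
and all $h$. In particular, $\theta$ is analytic.
\endproclaim

{\bf Proof.} By (1.5), the function $\log |c_b|-Q(b)/2$ is additive.
Hence (1.6) gives
$$
|\theta_{g+h_b}|=|\theta_g|\,|c_b\,g(x_b)\,\alpha (h_b,g)|
=|\theta_g|\,\exp\left( Q(b)/2+\ell_g(b)\right)
$$
with $\ell_g$ linear in $b$. It remains to let $g$ run over a finite set of
representatives of $H/h(B)$, for which $\|g+h_b\|=O(1+\|b\|)$.

\bigskip

\centerline{\bf \S 2. The composition theorem}

\medskip

{\bf 2.1. Composable multipliers.} Let $L',L'':\,B\to\Cal{G}$ be two
multipliers; their data will carry one and two primes respectively.
They are {\it composable} if $x'_b=y''_b$ for all $b$.
Denoting this common period by $z_b$, we have
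$$
L'_b(\Phi )=L'_b(1)\,z_b^*(\Phi ),\qquad
L''_b(\Psi )=z_b^*(\Psi )\,L''_b(1).
$$
Their {\it composition} $L=L''\circ L'$, as defined in [Ma3], (1.9),
is the family of elements of $\Cal{G}$
$$
L_b(\Phi ):=L'_b(1)\,z_b^*(\Phi )\,L''_b(1).
\eqno(2.1)
$$
Since $z_b^*$ is multiplicative,
$$
L_b(\Phi\Psi )=L'_b(\Phi )\,L''_b(\Psi )
\quad\text{for all }\Phi ,\Psi\in Al.
\eqno(2.2)
$$

\smallskip

\proclaim{\quad 2.1.1. Theorem (Manin)} Let $L',L''$ be composable,
and let $L=L''\circ L'$.

\smallskip

(a) The family $L$ is a multiplier, with structure form
$$
\langle a,b\rangle =\langle a,b\rangle'\,\langle a,b\rangle''\,
\alpha (h'_a,h''_b)\,\alpha (h'_b,h''_a).
\eqno(2.3)
$$

(b) Whenever the product of $\theta'\in\Gamma (L')$ and
$\theta''\in\Gamma (L'')$ exists, $\theta'\theta''$ belongs to $\Gamma (L)$.

\smallskip

(c) Let $K$ be a complete normed field, $\alpha$ unitary, and $L',L''$ ample.
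Then $L$ is ample, and all the products in (b) exist and are analytic.
\endproclaim

{\bf Proof.} (a) By (2.2),
$$
L_aL_b(\Phi\Psi )=L'_aL'_b(\Phi )\cdot L''_aL''_b(\Psi )
=L'_{a+b}(\Phi )\cdot L''_{a+b}(\Psi )=L_{a+b}(\Phi\Psi ).
$$
Taking $\Psi =1$, we see that $L$ is a multiplier.
For $\Phi =\Psi =1$, (2.2) says that
$$
h_b=h'_b+h''_b,\qquad c_b=c'_b\,c''_b\,\alpha (h'_b,h''_b).
\eqno(2.4)
$$
Substituting this in (1.5) and using the bimultiplicativity of $\alpha$,
we get (2.3).

\smallskip

(b) Put $\theta =\theta'\theta''$. By (2.2) and (1.6),
$$
L_b(\theta'_g\,\theta''_k)=\theta'_{g+h'_b}\,\theta''_{k+h''_b}.
$$
Sum over $g+k=h$. The left side gives $L_b(\theta_h)$, since a linear map
between two lines commutes with such sums. On the right, every pair
of indices with sum $h+h_b$ occurs once, and we get
$\theta_{h+h_b}$. This is (1.6) for $L$.

\smallskip

(c) By (2.3), $Q=Q'+Q''$, which is negative definite. If $h_b=0$, then
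$Q(b)=0$ by (1.4), so $b=0$. As $L'$ is ample, $B$ and $H$ have equal ranks,
so $h(B)$ has finite index. Thus $L$ is ample.
Finally, $|\theta'_g\theta''_k|=|\theta'_g|\,|\theta''_k|$, so the sums
(1.2) converge absolutely by Lemma 1.4.1. The product is analytic by (b)
and the same Lemma. The Theorem is proved.

\medskip

{\bf 2.2. Complements.} {\it (i) The meaning of composability.}
Let $L',L'':\,B\to\Cal{G}$ be any multipliers such that
$L'_b(\Phi )L''_b(\Psi )$ depends only on $b$ and $\Phi\Psi$.
Comparing $\Phi\cdot 1$ with $1\cdot\Phi$ and using (1.3), we get
$x'_b=y''_b$. Hence $L',L''$ are composable
exactly when the kernel of the multiplication $Al\otimes_KAl\to Al$
is a subrepresentation of $L'\otimes L''$. The quotient
representation is then $L''\circ L'$.

\smallskip

{\it (ii) The two categories.} Putting $\Phi =1$ or $\Psi =1$ in (2.2) shows
that $L$ has left periods $x''$ and right periods $y'$. So a multiplier
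can be viewed as an arrow from its right period map to its left one.
It is determined by the latter and by the monomials $L_b(1)$,
which multiply under composition; hence composition is associative.
The identity arrow of $x$ is $b\mapsto x_b^*$. This is the category
$\roman{PIC}$ of [Ma3], 3.2.

\smallskip

For complete $K$ and unitary $\alpha$, absolutely summable series form
an associative algebra. By (b) and (c), the direct sums of the spaces
$\Gamma (L)$ over ample arrows, with constants adjoined to supply
identities, are therefore the morphism spaces of a linear category.
This is Manin's $\roman{Pic}$.

\smallskip

{\it (iii) Non--unitary $\alpha$.} Over a complete field,
products of thetas with ample multipliers exist for every $\alpha$.
Indeed,
$|\theta'_g\theta''_{h-g}|=|\theta'_g|\,|\theta''_{h-g}|\,|\alpha (g,h)|$
and $\log |\alpha (g,h)|$ is linear in $g$, so Lemma 1.4.1
still gives convergence.

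\smallskip

Ampleness, however, can be lost. Take $B=H=\bold{Z}[i]$, $0<|q|<1$ and
$\alpha (g,h)=q^{2\,\roman{Im}\,(\bar{g}h)}$. The formula
$M_b(e(g))=q^{|g+b|^2-|g|^2}e(g+b)$ defines an ample multiplier with periods
$$
g(x_b)=q^{2\,\roman{Re}\,((1+i)\bar{b}g)},\qquad
g(y_b)=q^{2\,\roman{Re}\,((1-i)\bar{b}g)}.
$$
Thus $L'_b=M_{(1+i)b}$ and $L''_b=M_{(1-i)b}$ are ample and composable.
For their composition, (2.4) gives
$c_b=q^{2|b|^2}q^{2|b|^2}q^{-4|b|^2}=1$, so its structure form is trivial.

\bigskip

\centerline{\bf \S 3. Spaces of thetas}

\medskip

{\bf 3.1. Dimension.} The two statements of this section are Theorems
2.4.1 and 4.1.1 of [Ma3]. We follow Manin's decomposition by cosets.
For irreducibility we do not need the reduction to $\alpha\equiv 1$,
nor the lifting of $H/h(B)$ for which he refers to the method of [Mu].

\smallskip

Let $L$ be any multiplier. For $\kappa\in H/h(B)$, denote by
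$\Gamma_{\kappa}$ the space of thetas supported on $\kappa$.
By (1.6), $\Gamma (L)=\prod_{\kappa}\Gamma_{\kappa}$.

\smallskip

\proclaim{\quad 3.1.1. Theorem (Manin)} (a) Each $\Gamma_{\kappa}$ has
dimension at most one, and all of them are non--zero iff $L_b$ depends only on
$h_b$. Thus $\dim\Gamma (L)\le [H:h(B)]$, with equality in the latter case
(infinite values being written $\infty$).

\smallskip

(b) If $L$ is ample, its thetas are analytic, and $b\mapsto x_b$
embeds $B$ discretely into $T$.
\endproclaim

{\bf Proof.} (a) By (1.6), an element of $\Gamma_{\kappa}$ is determined by
its term of any one degree $g\in\kappa$. Let $N$ be the kernel of
$b\mapsto h_b$. If $N$ acts trivially, then
$\sum_{b\in B/N}L_b(e(g))$ is a non--zero element of $\Gamma_{\kappa}$.
Conversely, if $\Gamma_{\kappa}\ne 0$, then (1.6) shows that $N$ fixes
$e(g)$ for all $g\in\kappa$.

\smallskip

(b) Analyticity is Lemma 1.4.1. Since $\alpha (h,h)=\pm 1$, we have
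$Q(b)=\log |h_b(x_b)|$. Expanding $h_b$ in a basis $(g_j)$ of $H$, we get
$$
\delta\,\|b\|^2\le |Q(b)|\le C\,\|b\|\,\max_j\,\bigl|\log |g_j(x_b)|\bigr|
$$
with $C,\delta >0$. So the points $x_b$, $b\ne 0$, avoid a neighborhood of $1$.

\medskip

{\bf 3.2. The small Heisenberg group.} This is the quotient
$\Cal{G}(L)$ of the normalizer of $L(B)$ in $\Cal{G}$ by $L(B)$.
It operates on $\Gamma (L)$.

\smallskip

\proclaim{\quad 3.2.1. Theorem (Manin)} (a) Suppose that $L_b$ is
determined by the pair $(x_b,h_b)$. Then the operator
$G=c\,e(\gamma )\,\xi^*$ normalizes $L(B)$ iff
$$
h_b(\xi )=\gamma (x_b)\,\alpha (h_b,\gamma )^2\quad\text{for all } b\in B.
\eqno(3.1)
$$

(b) Suppose that $\dim\Gamma (L)=[H:h(B)]=n<\infty$, and that the restriction
map $T\to\roman{Hom}\,(h(B),K^*)$ is onto, with kernel $\Cal{K}$
of order $n$. Then $\Gamma (L)$ is an irreducible $\Cal{G}(L)$--module.
\endproclaim

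The condition on the order of $\Cal{K}$ is the rationality hypothesis
of [Ma3] in the form in which it is used there: $\Cal{K}$ must be
dual to $H/h(B)$. In particular, $n$ must be invertible in $K$.

\smallskip

{\bf Proof.} (a) The operators $GL_b$ and $L_bG$ are the multiples of
$c\,c_b\,e(\gamma +h_b)\,(\xi x_b)^*$ by
$h_b(\xi )\,\alpha (\gamma ,h_b)$ and $\gamma (x_b)\,\alpha (h_b,\gamma )$
respectively. So $GL_bG^{-1}$ is a scalar multiple of $L_b$. By hypothesis,
it lies in $L(B)$ exactly when the scalar is $1$, which is (3.1).

\smallskip

(b) By 3.1.1, $\Gamma (L)$ is the sum of the $n$ lines $\Gamma_{\kappa}$,
and $L_b$ depends only on $h_b$. The shifts by $\Cal{K}$ satisfy (3.1)
with $\gamma =0$ and act on these lines by pairwise distinct characters.
Hence every invariant subspace is a sum of some of the lines.
For any $\gamma\in H$, the right side of (3.1) is a character of $h(B)$,
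so it extends to some $\xi\in T$. Then $e(\gamma )\,\xi^*$ commutes with
$L(B)$ and carries $\Gamma_{\kappa}$ onto $\Gamma_{\kappa +\gamma}$.
An invariant subspace containing one line therefore contains them all.

\bigskip

\centerline{\bf References}

\medskip

[BrSp] R.~Brown, C.~B.~Spencer. {\it $G$--groupoids, crossed modules and the
fundamental groupoid of a topological group.} Indag. Math., 38 (1976),
296--302.

\smallskip

[Co] A.~Connes. {\it Une classification des facteurs de type III.}
Ann. Sci. \'Ecole Norm. Sup., 6 (1973), 133--252.

\smallskip

[LuMa] F.~Luef, Yu.~Manin. {\it Quantum theta functions and Gabor frames
for modulation spaces.} arXiv:0809.2716.

\smallskip

[Ma1] Yu.~Manin. {\it Quantized theta--functions.}
Progress of Theor. Phys. Supplement, 102 (1990), 219--228.

\smallskip

[Ma2] Yu.~Manin. {\it Mirror symmetry and quantization of abelian varieties.}
arXiv: math/0005143.

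\smallskip

[Ma3] Yu.~Manin. {\it Theta functions, quantum tori and Heisenberg groups.}
Lett. Math. Phys., 56 (2001), 295--320. arXiv:math/0011197.

\smallskip

[Ma4] Yu.~Manin. {\it Functional equations for quantum theta functions.}
arXiv: math/0307393.

\smallskip

[Mu] D.~Mumford. {\it On the equations defining abelian varieties I.}
Inv. Math., 1 (1966), 287--354.

\smallskip

[Sch] A.~Schwarz. {\it Theta--functions on noncommutative tori.}
arXiv:math/0107186.

\smallskip

[Vl] M.~Vlasenko. {\it The graded ring of quantum theta functions for
noncommutative torus with real multiplication.} arXiv:math/0601405.

\enddocument
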